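\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Lieb--Thirring Inequalities for Non-Reversible Markov Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lieb--Thirring inequalities for the eigenvalues of $V-T$, where $-T$ generates a Markov semi-group that need be neither symmetric nor analytic. A space-time Sobolev inequality yields them for all exponents $\gamma\geq1$, and for no smaller exponent in general. The results apply to hypoelliptic kinetic operators and, for larger exponents, to elliptic operators in non-divergence form.
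\end{abstract}

\noindent\emph{Keywords:} Lieb--Thirring inequality, Sobolev inequality, non-self-adjoint operator, Kolmogorov operator

\section{Introduction}

An evolution equation $\partial_tu=-Tu+Vu$ describes a competition between spreading, caused by $T$, and growth, caused by $V$. Its unstable modes correspond to the eigenvalues $\lambda_j$ of $V-T$ with positive real part. A Lieb--Thirring (LT) inequality \cite{LT} bounds all of them at once,
\begin{equation}\label{eq:lt}
\sum_j(\re\lambda_j)^\gamma\leq L\int(\re V)_+^{\gamma+\kappa}\,dx\,,
\end{equation}
where $2\kappa$ plays the role of a dimension. For self-adjoint Markov generators and real $V$ the matter is well understood. By a theorem of Levin and Solomyak \cite{LS}, a Sobolev inequality with $\kappa>1$ implies \eqref{eq:lt} for all $\gamma\geq0$. Recent work on $T=-\Delta$ is concerned with the sharp constants \cite{RS,FI}.

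Our question is whether \eqref{eq:lt} survives without self-adjointness. Frank, Laptev, Lieb and Seiringer \cite{FLLS} proved it for $T=-\Delta$, complex $V$ and $\gamma\geq1$ by comparing the operator with its real part. That argument works whenever $\re T$ itself satisfies an LT inequality. It gives nothing for Kolmogorov's operator $T=v\cdot\nabla_x-\Delta_v$, since the negative spectrum of $-\Delta_v-V(x,v)$ is never discrete unless it is empty. For $T=-\sum a_{ij}(x)\partial_i\partial_j$ it gives nothing that is independent of the derivatives of the coefficients. A second known method counts zeros of perturbation determinants \cite{DHK,FS,Ha}. It requires trace ideal estimates for the resolvent and, when applied directly, loses the endpoint exponent. As far as we know, \eqref{eq:lt} has not been proved for either of these two operators.

We shall show that \eqref{eq:lt} follows from the smoothing properties of $e^{-tT}$ alone, and we shall determine the exact range of $\gamma$ for which this is so. One consequence is an eigenvalue bound of Weyl order for operators in non-divergence form, with a constant that depends only on the dimension and the ellipticity.

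\section{Main results}

\subsection{The setup}

Let $X$ be a sigma-finite measure space with measure $dx$. Inequalities between functions are understood almost everywhere.

\begin{assumption}[Markov kernel]\label{ass}
The function $k_t(x,y)\geq0$ is measurable on $(0,\infty)\times X\times X$, and
\begin{enumerate}
\item $k_{t+s}(x,y)=\int_Xk_t(x,z)k_s(z,y)\,dz$ for all $s,t>0$,
\item $\int_Xk_t(x,y)\,dy\leq1$ for all $t>0$.
\end{enumerate}
\end{assumption}

We write $P_t$ for the operator with kernel $k_t$, and $R_z=\int_0^\infty e^{-zt}P_t\,dt$ for $\re z>0$. We call $k$ \emph{doubly Markov} if also $\int_Xk_t(x,y)\,dx\leq1$. Symmetry is never assumed.

The weakest smoothing property that we use is the following. There are $\kappa>0$, $p\geq2$ with $p>\kappa+1$, and $C_0$ such that for all $t>0$ and $f\geq0$,
\begin{equation}\label{eq:krylov}
\int_0^t\int_Xk_s(x,y)f(s,y)\,dy\,ds\leq C_0\,t^{\theta}\,\|f\|_{L^p((0,t)\times X)}\,,\qquad\theta=1-\frac{\kappa+1}p\,.
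\end{equation}
Precisely, we require that for a.e.\ $x$ the norm of $(s,y)\mapsto k_s(x,y)$ in $L^{p'}((0,t)\times X)$ be at most $C_0t^\theta$.

A \emph{potential} is a bounded, complex-valued function $V$ that vanishes outside a set of finite measure. This restriction only avoids questions of domains, and no constant below depends on it.

Under \eqref{eq:krylov}, $VR_z$ is a holomorphic family of compact operators on $L^p(X)$ that tends to zero as $z\to+\infty$; see Subsection \ref{sec:red}. Hence $1-VR_z$ is invertible except at a discrete set of points $\lambda_j$ in $\{\re z>0\}$. We call such points the \emph{zeros} of the family and repeat them according to their multiplicity in the sense of Gohberg and Sigal \cite{GS}.

These $\lambda_j$ are the eigenvalues that we estimate. Indeed, if $R_z$ is the resolvent of a generator $-T$ on $L^p(X)$, as in all our examples, then
$$
z+T-V=(1-VR_z)(z+T)\,.
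$$
Thus the $\lambda_j$ are the eigenvalues of $V-T$ in the open right half-plane, with their algebraic multiplicities.

\subsection{Main results}

\begin{theorem}[From Sobolev to LT inequalities]\label{main}
Let $k$ be doubly Markov and let $\kappa>1$. The following are equivalent:
\begin{enumerate}
\item there is a constant $S$ such that, with $q=2+2/\kappa$ and for all $f\in L^2(X)$,
\begin{equation}\label{eq:sob}
\int_0^\infty\int_X|P_tf|^q\,dx\,dt\leq S\,\|f\|_2^q\,;
\end{equation}
\item there is a constant $K$ such that for all $t>0$,
\begin{equation}\label{eq:heat}
k_t(x,y)\leq K\,t^{-\kappa}\,.
\end{equation}
\end{enumerate}
Given $S$, one can take $K=(4e(\kappa+1)S)^\kappa$. If these conditions hold, then for every potential $V$ and every $\gamma\geq1$,
\begin{equation}\label{eq:main}
\sum_j(\re\lambda_j)^\gamma\leq L_{\gamma,\kappa}\,K\int_X(\re V)_+^{\gamma+\kappa}\,dx
\end{equation}
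with
$$
L_{\gamma,\kappa}=\frac{e^2(\kappa+1)(2\kappa+1)}{2(\kappa-1)}\ \frac{\Gamma(\gamma+1)\Gamma(\kappa+2)}{\Gamma(\gamma+\kappa+1)}\,.
$$
\end{theorem}

The equivalence of the two conditions is a variant of Varopoulos' theorem \cite{Va}. The new assertion is \eqref{eq:main}, in which the imaginary parts of the eigenvalues are unrestricted.

\begin{remark}
(a) The bound \eqref{eq:heat} gives $\int k_t(x,y)^{p'}dy\leq(Kt^{-\kappa})^{1/(p-1)}$. Thus \eqref{eq:krylov} holds for every $p>\kappa+1$, and any such $p$ can be used to define the $\lambda_j$. The eigenvalues of $V-T$ in $L^2(X)$ are among those counted, since $e^{t(V-T)}$ maps $L^2$ into $L^2\cap L^\infty$.

(b) If $T$ is self-adjoint, then \eqref{eq:sob} follows from the ordinary Sobolev inequality $(u,Tu)\geq c\|u\|^2_{2\kappa/(\kappa-1)}$ by H\"older's inequality and the energy identity. Without self-adjointness, \eqref{eq:sob} can hold although $\re(u,Tu)$ controls no $L^r$ norm with $r>2$.
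\end{remark}

Our second result does not require the kernel to be doubly Markov, and it uses no Hilbert space structure.

\begin{theorem}[LT inequalities without an invariant measure]\label{second}
Let Assumption \ref{ass} and \eqref{eq:krylov} hold. Then for every potential $V$ and every $\tau>0$,
\begin{equation}\label{eq:weak}
\sum_j(\re\lambda_j-2\tau)_+\leq3\,C_0^p\,\tau^{\kappa+1-p}\int_X(\re V-\tau)_+^p\,dx\,.
\end{equation}
\end{theorem}

\begin{corollary}[Eigenvalue moments]\label{moments}
Under the same assumptions, \eqref{eq:lt} holds for all $\gamma>p-\kappa$ with
$$
L=3\cdot2^{\gamma-1}\gamma(\gamma-1)\,\frac{\Gamma(\gamma+\kappa-p)\Gamma(p+1)}{\Gamma(\gamma+\kappa+1)}\,C_0^p\,.
$$
\end{corollary}

\subsection{The range of exponents}

For symmetric kernels and real $V$, an inequality of the form \eqref{eq:main} holds down to $\gamma=0$. This is false in general, even for non-negative potentials.

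\begin{theorem}[Failure for $\gamma<1$]\label{fail}
Let $\kappa>1$ and $0\leq\gamma<1$. There are finite measure spaces $X_N$, doubly Markov kernels on $X_N$ satisfying \eqref{eq:heat} with $K=3(\kappa/e)^\kappa$, and potentials $V_N\geq0$, such that $\int V_N^{\gamma+\kappa}\,dx$ is independent of $N$ while $\sum_j(\re\lambda_j)^\gamma\to\infty$ as $N\to\infty$.
\end{theorem}

Theorems \ref{main} and \ref{fail} determine the admissible exponents for the class of doubly Markov kernels with $\kappa>1$. They do not decide whether a particular operator, such as Kolmogorov's, admits some $\gamma<1$. Nor do we claim that the constants, or the range in Corollary \ref{moments}, are optimal.

\section{Illustrative examples}

\subsection{Kinetic Fokker--Planck operators}

Let $X=\R^d\times\R^d$ and $T=v\cdot\nabla_x-\Delta_v$. Kolmogorov's kernel \cite{Ko} is a doubly Markov Gaussian with maximum $(\sqrt3/2\pi)^d\,t^{-2d}$. Theorem \ref{main} gives
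\begin{equation}\label{eq:kin}
\sum_j(\re\lambda_j)^\gamma\leq L_{\gamma,2d}\Big(\frac{\sqrt3}{2\pi}\Big)^d\iint_{\R^d\times\R^d}(\re V(x,v))_+^{\gamma+2d}\,dx\,dv
\end{equation}
for all $d\geq1$ and $\gamma\geq1$. The power of $V$ is dictated by the scaling $(x,v)\mapsto(r^3x,rv)$.

More generally, let $T=v\cdot\nabla_x-\nabla_v\cdot a(x,v)\nabla_v$, where $a$ is a real symmetric matrix, smooth with bounded derivatives, and $\delta\leq a\leq\delta^{-1}$. Pascucci and Polidoro \cite{PP} proved \eqref{eq:heat} with $\kappa=2d$ and with $K$ depending only on $d$ and $\delta$. Hence \eqref{eq:kin} holds with a constant depending only on $\gamma$, $d$ and $\delta$.

\subsection{Diffusion in a shear flow}

Let $T=-\nu\Delta+\alpha x_2\partial_1$ on $\R^2$, with $\nu,\alpha>0$. Comparison with the real part bounds $\sum_j\re\lambda_j$ by $C\nu^{-1}\int(\re V)_+^2\,dx$, regardless of $\alpha$. The kernel is again Gaussian, with maximum $(4\pi\nu)^{-1}(t^2+\alpha^2t^4/12)^{-1/2}$. We may therefore take $\kappa=2$ and obtain
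$$
\sum_j\re\lambda_j\leq\frac{\sqrt3\,L_{1,2}}{2\pi\,\nu\alpha}\int_{\R^2}(\re V)_+^3\,dx\,.
$$
Thus the sum of all growth rates decays at least like the inverse of the shear.

\subsection{Operators in non-divergence form}

Let $\Omega\subset\R^d$ be smooth and bounded, and let $T=-\sum a_{ij}(x)\partial_i\partial_j$ with Dirichlet boundary conditions. Here $a$ is real symmetric, smooth on $\overline\Omega$, and $\delta\leq a\leq\delta^{-1}$.

Krylov's estimate \cite[Ch.~2, Sec.~3]{Kr} states that a diffusion $x_t$ in $\R^d$ without drift, whose diffusion matrix obeys these bounds, satisfies
$$
\mathbb E\int_0^1f(t,x_t)\,dt\leq C(d,\delta)\,\|f\|_{L^{d+1}((0,1)\times\R^d)}\,,\qquad f\geq0\,.
$$
Killing at $\partial\Omega$ decreases the left side. Parabolic scaling then gives \eqref{eq:krylov} with $p=d+1$, $\kappa=d/2$ and $C_0=C(d,\delta)$. By Corollary \ref{moments},
$$
\sum_j(\re\lambda_j)^\gamma\leq L(\gamma,d,\delta)\int_\Omega(\re V)_+^{\gamma+d/2}\,dx\,,\qquad\gamma>1+d/2\,.
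$$
Taking $V\equiv4\tau$ in \eqref{eq:weak}, we find that the (complex) eigenvalues $E_j$ of $T$ satisfy
$$
\#\{j:\ \re E_j\leq\tau\}\leq3^{d+2}\,C(d,\delta)^{d+1}\,|\Omega|\,\tau^{d/2}\qquad\text{for all }\tau>0\,.
$$
This is the order of Weyl's law, and no modulus of continuity of $a$ enters. For these operators it extends to all eigenvalues the bound $E_1\geq c\,|\Omega|^{-2/d}$ of Berestycki, Nirenberg and Varadhan \cite{BNV}.

\section{Proofs of the main results}

For a compact operator $A$ we denote by $\mu_j(A)$ its non-zero eigenvalues, with algebraic multiplicities, and we put
$$
M(A):=\sum_j\log_+|\mu_j(A)|\,.
$$
This quantity is continuous with respect to the operator norm.

\subsection{Reduction to a Birman--Schwinger family}\label{sec:red}

Assume \eqref{eq:krylov} and let $\sigma>0$. Integrating by parts in $t$ and using $0<\theta p'<1$, we obtain
\begin{equation}\label{eq:disc}
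\int_0^\infty\!\!\int_X\big(e^{-\sigma t}k_t(x,y)\big)^{p'}dy\,dt\leq C_0^{p'}\,\Gamma(1+\theta p')\,(p'\sigma)^{-\theta p'}\leq\big(C_0\sigma^{-\theta}\big)^{p'}.
\end{equation}
Let $\ell_t(x,y)$ be a measurable complex kernel with $|\ell_t|\leq k_t$, and let
$$
\hat\ell_z(x,y):=\int_0^\infty e^{-zt}\ell_t(x,y)\,dt\,.
$$
By \eqref{eq:disc} with $\sigma/2$ and H\"older's inequality, $t\mapsto e^{-\sigma t}\ell_t(x,\cdot)$ is integrable with values in $L^{p'}(X)$, uniformly in $x$. In particular, $\hat\ell_z$ is the kernel of a bounded operator from $L^p$ to $L^\infty$.

If $W$ is a potential, the operator $A(z)$ on $L^p(X)$ with kernel $W(x)\hat\ell_z(x,y)$ has finite Hille--Tamarkin norm,
$$
\|A(z)\|_{\rm HT}^p:=\int_X|W(x)|^p\,\|\hat\ell_z(x,\cdot)\|_{p'}^p\,dx<\infty\,.
$$
This norm dominates the operator norm, and kernels of finite rank are dense with respect to it. Hence $A(z)$ is compact. By dominated convergence and the Riemann--Lebesgue lemma, $A$ is holomorphic in $\{\re z>0\}$, and $\|A(z)\|\to0$ as $|z|\to\infty$ in every half-plane $\{\re z\geq\sigma\}$. The case $\ell=k$, $W=V$ justifies our definition of the $\lambda_j$.

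\begin{lemma}\label{red}
Let $V$ be a potential, $\tau\geq0$ and $W=(\re V-\tau)_+$. There is a kernel with $|\ell_t|\leq k_t$ such that the zeros of $1-A(z)$ in $\{\re z>0\}$ are, with multiplicities, the numbers $\lambda_j-\tau$ with $\re\lambda_j>\tau$.
\end{lemma}

\begin{proof}
For a bounded function $U$, let $k^U_t$ be the kernel of the Dyson series
$$
P_t+\sum_{n\geq1}\int_{0<s_1<\dots<s_n<t}P_{s_1}UP_{s_2-s_1}\cdots UP_{t-s_n}\,ds\,.
$$
Positivity and the semi-group property give $|k_t^U|\leq e^{t\|U\|_\infty}k_t$. For constants $c$ we have $k_t^{U+c}=e^{ct}k_t^U$. Since $\|U+c\|_\infty-c\to\operatorname{ess\,sup}\re U$ as $c\to+\infty$, it follows that
$$
|k_t^U|\leq e^{t\operatorname{ess\,sup}\re U}\,k_t\,.
$$
We choose $U=V-W$, so that $\re U\leq\tau$, and put $\ell_t=e^{-\tau t}k_t^U$.

For $\re z>\tau$ let $R^U_z$ be the operator with kernel $\hat\ell_{z-\tau}$. The Laplace transform of Duhamel's formula reads
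$$
R_z^U-R_z=R_zUR_z^U=R_z^UUR_z\,.
$$
Therefore $1-UR_z$ is invertible on $L^p(X)$, with inverse $1+UR_z^U$, and
$$
1-VR_z=(1-WR_z^U)(1-UR_z)=\big(1-A(z-\tau)\big)(1-UR_z)\,.
$$
An invertible holomorphic factor changes neither the zeros nor their multiplicities.
\end{proof}

\subsection{Averaging over the coupling constant}

The following lemma is the central step. Its right side involves only the eigenvalues of $A$ of modulus larger than $1/r$, so that no regularized determinant is needed. This is what allows us to reach $\gamma=1$. The use of subharmonicity in a complex parameter is familiar from Herman's work on Lyapunov exponents \cite{He}.

\begin{lemma}\label{key}
Let $A(z)$ be compact operators on $L^p(X)$, holomorphic in a neighborhood of $\{\re z\geq0\}$, with $\|A(z)\|\to0$ as $|z|\to\infty$ in this half-plane. Let $z_j$ be the zeros of $1-A(z)$ with $\re z_j>0$. Then for every $r>1$,
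\begin{equation}\label{eq:key}
\sum_j\re z_j\leq\frac{r+1}{r-1}\int_\R M\big(rA(i\omega)\big)\,\frac{d\omega}{2\pi}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all $A(z)$ have range in one finite-dimensional space. Then $D(z,\zeta):=\det(1-\zeta A(z))$ is a polynomial in $\zeta$, is holomorphic in $z$, and tends to $1$ as $|z|\to\infty$. Let $z_j(\zeta)$ be its finitely many zeros with $\re z>0$.

Fix $\rho>0$ so large that $r\|A(\rho)\|<1$. For $|\zeta|\leq r$ the Poisson--Jensen formula in the half-plane gives
\begin{align*}
\Phi(\zeta)&:=\sum_j\log\left|\frac{\rho+\overline{z_j(\zeta)}}{\rho-z_j(\zeta)}\right|\\
&=\int_\R\log|D(i\omega,\zeta)|\,\frac{\rho\,d\omega}{\pi(\rho^2+\omega^2)}-\log|D(\rho,\zeta)|\,.
\end{align*}
The first expression shows that $\Phi\geq0$. In the second, $\log|D(i\omega,\cdot)|$ is subharmonic on the disc $|\zeta|\leq r$ and bounded above uniformly in $\omega$, while $\log|D(\rho,\cdot)|$ is harmonic there. Hence $\Phi(1)$ is at most the Poisson integral of $\Phi$ over the circle $|\zeta|=r$. The Poisson kernel is at most $(r+1)/(r-1)$, so the positivity of $\Phi$ implies
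$$
\Phi(1)\leq\frac{r+1}{r-1}\int_0^{2\pi}\Phi(re^{i\varphi})\,\frac{d\varphi}{2\pi}\,.
$$
By Jensen's formula in $\zeta$, the mean of $\log|D(z,\cdot)|$ over this circle equals $M(rA(z))$, which vanishes at $z=\rho$. Thus
$$
\Phi(1)\leq\frac{r+1}{r-1}\ \frac1{\pi\rho}\int_\R M\big(rA(i\omega)\big)\,d\omega\,.
$$
Since $\rho\,\Phi(1)\to2\sum_j\re z_j$ as $\rho\to\infty$, we obtain \eqref{eq:key}.

In the general case, the operators $A(z)$ with $\re z\geq0$, together with $0$, form a norm-compact set of compact operators. The union of their images of the unit ball is therefore relatively compact. By the approximation property of $L^p$, there are finite rank operators $\Pi_n$ such that $\Pi_nA(z)\to A(z)$ in norm, uniformly in $\re z\geq0$.

We apply \eqref{eq:key} to $\Pi_nA$. The integrands converge uniformly and, for large $n$, vanish outside a fixed bounded interval. By the operator version of Rouch\'e's theorem \cite{GS}, a small disc around any $z_j$ contains, for large $n$, zeros of $\det(1-\Pi_nA(z))$ of total multiplicity equal to that of $z_j$. This proves \eqref{eq:key} for every finite partial sum, and hence the lemma.
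\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Equivalence of the two conditions.} We use Moser's iteration and Coulhon's extrapolation argument \cite{Co}.

Assume \eqref{eq:sob}. Since $\|P_tf\|_q$ is non-increasing, $\|P_t\|_{2\to q}\leq(S/t)^{1/q}$. For $m\geq1$ Jensen's inequality gives $|P_tf|^m\leq P_t|f|^m$, so that
$$
\|P_t\|_{2m\to qm}\leq(S/t)^{1/(qm)}\,.
$$
Let $\chi=q/2=1+1/\kappa$. We apply this bound successively for $j=0,1,\dots$, with $m=\chi^j$ and with the time $t\chi^{-j}/(\kappa+1)$. Since $\sum\chi^{-j}=\kappa+1$ and $\sum j\chi^{-j}=\kappa(\kappa+1)$, we obtain
$$
\|P_t\|_{2\to\infty}\leq c\,t^{-\kappa/2}\,,\qquad c=\big(e(\kappa+1)S\big)^{\kappa/2}.
$$
For $f\in L^1\cap L^\infty$ and $t_0>0$ let $H=\sup_{t\leq t_0}t^\kappa\|P_tf\|_\infty<\infty$. Since $P_t$ is a contraction in $L^1$, we have for $t\leq t_0$
$$
\|P_tf\|_\infty\leq c\,(t/2)^{-\kappa/2}\|P_{t/2}f\|_2\leq c\,(t/2)^{-\kappa}\big(H\|f\|_1\big)^{1/2}.
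$$
Thus $H\leq4^\kappa c^2\|f\|_1$, which is \eqref{eq:heat} with the stated constant.

Conversely, \eqref{eq:heat} implies $\|P_tf\|_q\leq(Kt^{-\kappa})^{1/u-1/q}\|f\|_u$ for $1\leq u\leq q$. The sublinear map that sends $f$ to the function $t\mapsto\|P_tf\|_q$ is therefore of weak type $(u,s)$, with $1/s=\kappa(1/u-1/q)$, for $u$ near $2$. At $u=2$ we have $s=q>2$, and \eqref{eq:sob} follows from the Marcinkiewicz theorem.

\medskip
\emph{Step 2. Passage to $L^2$.} Let $\tau\geq0$, and let $W$, $\ell$ and $A$ be as in Lemma \ref{red}. Fix $\varepsilon>0$ and let $B(\omega)$ be the operator on $L^2(X)$ with kernel
$$
W(x)^{1/2}\,W(y)^{1/2}\int_0^\infty e^{-(\varepsilon+i\omega)t}\,\ell_t(x,y)\,dt\,.
$$
A generalized eigenvector $f$ of $A(\varepsilon+i\omega)$ for a non-zero eigenvalue has the form $Wg$ with $g$ bounded. On such vectors the map $f\mapsto W^{1/2}g\in L^2(X)$ is well defined and injective, and it intertwines $A(\varepsilon+i\omega)$ with $B(\omega)$. We shall see in Step 3 that $B(\omega)$ is compact for a.e.\ $\omega$. Weyl's inequality between eigenvalues and singular values $s_j$ then gives
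\begin{equation}\label{eq:weyl}
M\big(rA(\varepsilon+i\omega)\big)\leq M\big(rB(\omega)\big)\leq\sum_j\log_+\big(r\,s_j(B(\omega))\big)\,.
\end{equation}

\emph{Step 3. Splitting the time integral.} Following the strategy of Cwikel \cite{Cw} (see also \cite{HKRV}), we split $B$ into a bounded part and a Hilbert--Schmidt part. For $a>0$ write $B=B_<+B_>$, where $B_<$ is the contribution of the times with $t\max\{W(x),W(y)\}\leq a$.

Let $W_t:=W\,\mathbf 1_{\{tW\leq a\}}$, so that $\int_0^\infty W_t(x)\,dt\leq a$. Since $|\ell_t|\leq k_t$ and $P_t$ is a contraction in $L^2$,
\begin{align*}
|(f,B_<\,g)|&\leq\int_0^\infty\big(W_t^{1/2}|f|,\,P_tW_t^{1/2}|g|\big)\,dt\\
&\leq\int_0^\infty\|W_t^{1/2}f\|_2\,\|W_t^{1/2}g\|_2\,dt\leq a\,\|f\|_2\|g\|_2\,.
\end{align*}
Thus $\|B_<(\omega)\|\leq a$.

For the remaining times we have
$$
W(x)W(y)\leq W(x)^2\,\mathbf 1_{\{tW(x)>a\}}+W(y)^2\,\mathbf 1_{\{tW(y)>a\}}\,.
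$$
Both $\int k_t(x,y)^2dy$ and $\int k_t(x,y)^2dx$ are at most $Kt^{-\kappa}$. Plancherel's theorem in $t$ therefore yields
\begin{equation}\label{eq:hs}
\begin{split}
\int_\R\|B_>(\omega)\|_{\rm HS}^2\,\frac{d\omega}{2\pi}&\leq2K\int_XW(x)^2\int_{a/W(x)}^\infty t^{-\kappa}\,dt\,dx\\
&=\frac{2Ka^{1-\kappa}}{\kappa-1}\int_XW^{1+\kappa}\,dx\,.
\end{split}
\end{equation}
Letting $a\to0$ along a sequence, we see that $B(\omega)$ is compact for a.e.\ $\omega$.

\medskip
\emph{Step 4. Conclusion.} We choose $r=1+1/\kappa$ and $a=(1-1/\kappa)/r$. We have $s_j(B)\leq a+s_j(B_>)$ and, for $s\geq0$,
$$
\log_+\big(r(a+s)\big)\leq(rs-1/\kappa)_+\leq\kappa r^2s^2/4\,.
$$
Hence the right side of \eqref{eq:weyl} is at most $(\kappa r^2/4)\|B_>(\omega)\|^2_{\rm HS}$. We apply Lemma \ref{key} to $z\mapsto A(\varepsilon+z)$ and insert \eqref{eq:hs}. This gives
$$
\sum_j(\re\lambda_j-\tau-\varepsilon)_+\leq(2\kappa+1)\,\frac{\kappa\,r^{\kappa+1}(1-1/\kappa)^{1-\kappa}}{2(\kappa-1)}\,K\int_XW^{1+\kappa}\,dx\,.
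$$
Now $\kappa r^{\kappa+1}\leq e(\kappa+1)$ and $(1-1/\kappa)^{1-\kappa}\leq e$. Letting $\varepsilon\to0$, we arrive at
\begin{equation}\label{eq:shift}
\sum_j(\re\lambda_j-\tau)_+\leq L_{1,\kappa}\,K\int_X(\re V-\tau)_+^{1+\kappa}\,dx\,.
\end{equation}
For $\tau=0$ this is \eqref{eq:main} with $\gamma=1$. For $\gamma>1$ we argue as Aizenman and Lieb \cite{AL} and integrate \eqref{eq:shift} over $\tau$, using
\begin{equation}\label{eq:al}
s_+^\gamma=\gamma(\gamma-1)\int_0^\infty(s-\tau)_+\,\tau^{\gamma-2}\,d\tau\,.
\end{equation}
The beta integral on the right side produces the factor $\Gamma(\gamma+1)\Gamma(\kappa+2)/\Gamma(\gamma+\kappa+1)$. \qed

\subsection{Proof of Theorem \ref{second} and Corollary \ref{moments}}

In place of Weyl's inequality we use a theorem of Johnson, K\"onig, Maurey and Retherford \cite{JKMR}. It states that, for $2\leq p<\infty$, a $p$-summing operator $A$ on a complex Banach space satisfies $\sum_j|\mu_j(A)|^p\leq\pi_p(A)^p$, where $\pi_p$ is the $p$-summing norm.

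For our operators $\pi_p(A)\leq\|A\|_{\rm HT}$. Indeed, for any $f_1,\dots,f_n\in L^p(X)$,
$$
\sum_i\|Af_i\|_p^p=\int_X\sum_i\big|\langle A(x,\cdot),f_i\rangle\big|^p\,dx\leq\|A\|_{\rm HT}^p\sup_{\|g\|_{p'}\leq1}\sum_i|\langle g,f_i\rangle|^p\,.
$$
Since $\log_+s\leq s^p/(ep)$, we conclude that
\begin{equation}\label{eq:jkmr}
M\big(rA(z)\big)\leq\frac{r^p}{ep}\,\|A(z)\|^p_{\rm HT}\,.
\end{equation}

Let $\tau>0$, and let $W$, $\ell$ and $A$ be as in Lemma \ref{red}. We use Minkowski's inequality (note that $p\geq p'$), the Hausdorff--Young inequality in $t$, and \eqref{eq:disc}. For a.e.\ $x$ they give
\begin{align*}
\left(\int_\R\|\hat\ell_{\tau+i\omega}(x,\cdot)\|_{p'}^p\,\frac{d\omega}{2\pi}\right)^{p'/p}
&\leq\int_X\left(\int_\R|\hat\ell_{\tau+i\omega}(x,y)|^p\,\frac{d\omega}{2\pi}\right)^{p'/p}dy\\
&\leq\int_X\int_0^\infty\big(e^{-\tau t}k_t(x,y)\big)^{p'}dt\,dy\leq\big(C_0\tau^{-\theta}\big)^{p'}.
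\end{align*}
Consequently,
$$
\int_\R\|A(\tau+i\omega)\|_{\rm HT}^p\,\frac{d\omega}{2\pi}\leq C_0^p\,\tau^{\kappa+1-p}\int_XW^p\,dx\,.
$$
We apply Lemma \ref{key} to $z\mapsto A(\tau+z)$ with $r=1+1/p$, and use \eqref{eq:jkmr}. The numerical factor is $(2p+1)r^p/(ep)\leq3$, and \eqref{eq:weak} follows.

For the corollary, note that $\gamma>p-\kappa>1$. By \eqref{eq:al} and \eqref{eq:weak},
$$
\sum_j(\re\lambda_j)^\gamma\leq3\cdot2^{\gamma-1}\gamma(\gamma-1)\,C_0^p\int_X\int_0^\infty(\re V-\tau)_+^p\,\tau^{\gamma+\kappa-p-1}\,d\tau\,dx\,.
$$
The inner integral is a convergent beta integral and gives the stated constant. \qed

\subsection{Proof of Theorem \ref{fail}}

We construct a Markov chain that consists of a fixed core, on which $V-T$ has a long Jordan block at $0$, and of a weak feedback with a long delay. The feedback splits the Jordan block into many slightly unstable eigenvalues.

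Fix an integer $m$ such that $\beta:=(\kappa+2)/m<1-\gamma$. Let $N\geq2$ be an integer and $n=N^2$. The space $X_N$ consists of the \emph{core} $a_1,b_1,\dots,a_m,b_m$, whose points have measure $1$, and the \emph{line} $c_1,\dots,c_n$, whose points have measure $N^\kappa$. With the convention $a_{m+1}:=c_1$, we put
\begin{align*}
(Tu)(a_i)&=3u(a_i)-u(b_i)-u(a_{i+1})\,,&&1\leq i\leq m\,,\\
(Tu)(b_i)&=3u(b_i)-u(a_i)\,,&&1\leq i\leq m\,,\\
(Tu)(c_j)&=(N+N^{-1})u(c_j)-Nu(c_{j+1})\,,&&1\leq j<n\,,\\
(Tu)(c_n)&=(N+N^{-1})u(c_n)-N^{-\kappa}u(a_1)\,.
\end{align*}
Let $V_N=4$ on the core and $V_N=0$ on the line. Then $\int V_N^{\gamma+\kappa}dx=2m\,4^{\gamma+\kappa}$.

\medskip
\emph{The kernel bound.} The off-diagonal entries of $-T$ are non-negative. Moreover, $T1\geq1/N$ and $T^*1\geq1/N$, where the adjoint is taken with respect to the given measure. Hence the kernel of $e^{-tT}$ is non-negative, and its integral in either variable is at most $e^{-t/N}$. If $x$ or $y$ lies on the line, this implies
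$$
k_t(x,y)\leq N^{-\kappa}e^{-t/N}\,.
$$
The chain restricted to the core is killed at rate at least $1$, and the core is re-entered only from $c_n$, at rate $N^{-\kappa}$. For $x$ and $y$ in the core, Duhamel's formula therefore gives
$$
k_t(x,y)\leq e^{-t}+N^{-\kappa}\int_0^te^{-s/N}e^{-(t-s)}\,ds\leq e^{-t}+2N^{-\kappa}e^{-t/N}\,.
$$
Since $e^{-s}\leq(\kappa/e)^\kappa s^{-\kappa}$, we obtain \eqref{eq:heat} with $K=3(\kappa/e)^\kappa$.

\medskip
\emph{The eigenvalues.} For $z\neq1$ the equation $(V_N-T)u=zu$ is equivalent to
$$
u(b_i)=\frac{u(a_i)}{z-1}\,,\qquad u(a_{i+1})=g(z)\,u(a_i)\,,
$$
$$
u(c_{j+1})=w(z)\,u(c_j)\,,\qquad u(a_1)=N^{\kappa+1}w(z)\,u(c_n)\,,
$$
where $g(z)=z(z-2)/(z-1)$ and $w(z)=1+z/N+1/N^2$. Thus $z$ is an eigenvalue whenever
\begin{equation}\label{eq:char}
N^{\kappa+1}\,g(z)^m\,w(z)^{N^2}=1\,.
\end{equation}

Let $\eta=N^{-\beta}$ and consider the disc $\mathcal D=\{|z-i\eta|\leq\eta/2\}$. As $N\to\infty$ we have, uniformly on $\mathcal D$,
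$$
g(z)=2z\,(1+o(1))\,,\qquad N^2\log w(z)=Nz+1+o(1)\,.
$$
Moreover, $N^{\kappa+1}\eta^m=N^{-1}$. For large $N$ the left side of \eqref{eq:char} therefore equals $e^{F(z)}$ on $\mathcal D$, where
$$
F(z)=Nz-\log N+h(z)\,.
$$
Here $h$ is holomorphic and $|h|\leq C$ on $\mathcal D$, with $C$ independent of $N$.

Since $N\eta=N^{1-\beta}\gg\log N$, there are at least $cN\eta$ integers $l$ for which the point $\xi_l:=(\log N+2\pi il)/N$ satisfies $|\xi_l-i\eta|\leq\eta/4$, with $c>0$ independent of $N$. For each of them, Rouch\'e's theorem on the circle $|z-\xi_l|=(C+1)/N$ yields a solution of $F(z)=2\pi il$ inside this circle. These solutions are distinct because $F$ takes distinct values at them. They satisfy \eqref{eq:char}, and their real parts are at least $1/N$ for large $N$. Hence
$$
\sum_j(\re\lambda_j)^\gamma\geq c\,N^{1-\beta-\gamma}\to\infty\,,
$$
which completes the proof. \qed

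\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and E. H. Lieb, On semi-classical bounds for eigenvalues of Schr\"odinger operators, \emph{Phys. Lett. A} \textbf{66} (1978), 427--429.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 47--92.

\bibitem{Co} T. Coulhon, Dimension \`a l'infini d'un semi-groupe analytique, \emph{Bull. Sci. Math.} \textbf{114} (1990), 485--500.

\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} \textbf{106} (1977), 93--100.

\bibitem{DHK} M. Demuth, M. Hansmann and G. Katriel, On the discrete spectrum of non-selfadjoint operators, \emph{J. Funct. Anal.} \textbf{257} (2009), 2742--2759.

\bibitem{FI} R. L. Frank and P. Ivanisvili, The sharp Lieb--Thirring inequality in two dimensions at small exponents, arXiv:2612.36743.

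\bibitem{FLLS} R. L. Frank, A. Laptev, E. H. Lieb and R. Seiringer, Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials, \emph{Lett. Math. Phys.} \textbf{77} (2006), 309--316.

\bibitem{FS} R. L. Frank and J. Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates, \emph{Amer. J. Math.} \textbf{139} (2017), 1649--1691.

\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR-Sb.} \textbf{13} (1971), 603--625.

\bibitem{Ha} M. Hansmann, Perturbation determinants in Banach spaces -- with an application to eigenvalue estimates for perturbed operators, \emph{Math. Nachr.} \textbf{289} (2016), 1606--1625.

\bibitem{He} M. R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} \textbf{58} (1983), 453--502.

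\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried and S. Vugalter, Cwikel's bound reloaded, \emph{Invent. Math.} \textbf{231} (2023), 111--167.

\bibitem{JKMR} W. B. Johnson, H. K\"onig, B. Maurey and J. R. Retherford, Eigenvalues of $p$-summing and $\ell_p$-type operators in Banach spaces, \emph{J. Funct. Anal.} \textbf{32} (1979), 353--380.

\bibitem{Ko} A. Kolmogoroff, Zuf\"allige Bewegungen, \emph{Ann. of Math.} \textbf{35} (1934), 116--117.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{LS} D. Levin and M. Solomyak, The Rozenblum--Lieb--Cwikel inequality for Markov generators, \emph{J. Anal. Math.} \textbf{71} (1997), 173--193.

\bibitem{LT} E. H. Lieb and W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.

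\bibitem{PP} A. Pascucci and S. Polidoro, A Gaussian upper bound for the fundamental solutions of a class of ultraparabolic equations, \emph{J. Math. Anal. Appl.} \textbf{282} (2003), 396--409.

\bibitem{RS} L. Read and M. R. Schulz, The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues, arXiv:2609.10478.

\bibitem{Va} N. Th. Varopoulos, Hardy--Littlewood theory for semigroups, \emph{J. Funct. Anal.} \textbf{63} (1985), 240--260.

\end{thebibliography}

\end{document}
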